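\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{Shortest Path Separators in Induced-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a shortest path separator theorem for every graph class that excludes an induced minor. For each $\eps>0$, these graphs have a balanced separator consisting of the constant-radius neighborhoods of $O(n^\eps)$ vertices and $O(n^\eps)$ paths. Each path is a shortest path once some balls around those vertices are deleted. The deletions can be avoided if and only if the excluded graph is apex. The best previous bound in this generality was $\widetilde O(\sqrt n)$. Our proof uses neither a geometric representation nor a structure theorem.
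\end{abstract}

\section{Introduction}

A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. Excluding an induced minor is a property that minor-free graphs share with dense geometric classes, such as unit disk graphs, disk graphs, and string graphs on a fixed surface. It is more general than all of these: some induced-minor-free classes cannot be represented by connected regions in any minor-free class~\cite{BH}. A basic question is which planar tools follow from this property alone. We study this question for shortest path separators.

\subparagraph*{Separator theorems}
Planar graphs have balanced separators with $O(\sqrt n)$ vertices~\cite{LT}. Korhonen and Lokshtanov~\cite{KL} obtained $O(\sqrt m)$ vertices for induced-minor-free graphs with $m$ edges. In dense graphs it is more useful to count the balls needed to cover the separator. Bonnet, Le, Pilipczuk and Pilipczuk~\cite{BLPP} showed that $O(n^{1/2+\eps})$ balls of constant radius suffice, even when only a fat minor is excluded. For induced minors, Filtser, Karol, Le and Lehner~\cite{FKLL} reached $\widetilde O(\sqrt n)$ stars. Grids show that balls alone cannot go below $\sqrt n$.

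\subparagraph*{Shortest path separators}
Shortest paths do much better. Two of them separate a planar graph, a fact that underlies planar distance oracles~\cite{LT,Thorup}. Abraham and Gavoille~\cite{AG} proved that a constant number suffice in minor-free graphs, where a path need only be shortest after earlier parts of the separator are deleted. Their proof relies on the Graph Minor Structure Theorem, as does the recent algorithm of W{\l}odarczyk~\cite{Wlo}.

In dense graphs, neighborhoods of the paths must be removed too. For unit disk graphs, Yan, Xiang and Dragan~\cite{YXD} used radius $3$, and Harb, Huang and Zheng~\cite{HHZ} reduced the radius to $1$ by means of Delaunay triangulations. String graphs can be approached through their quasi-isometry to planar graphs~\cite{Davies,CCTZ}. For general induced-minor-free graphs, we know of no such reduction and of no structure theorem.

\subparagraph*{Our results}
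Write $N^\lambda[S]$ for the set of vertices at distance at most $\lambda$ from $S$. Given nonnegative vertex weights, a set is a \emph{balanced separator} if each component left after its removal has at most half of the total weight.

\begin{theorem}\label{thm:main}
For every graph $H$ and $\eps>0$ there is a $\lambda$ such that the following holds. Every vertex-weighted $n$-vertex graph $G$ with no induced minor $H$ has a balanced separator
\[
N^\lambda[A\cup P_1\cup\dots\cup P_k],\qquad |A|+k=O_{H,\eps}(n^\eps),
\]
where each $P_i$ is a shortest path in $G-N^{\rho_i}[A_i]$ for some $A_i\subseteq A$ and $\rho_i\le\lambda$.
\end{theorem}

We also determine when shortest paths of $G$ itself suffice, as they do in~\cite{HHZ}. A graph is \emph{apex} if deleting at most one vertex makes it planar. A \emph{root path} of a rooted tree is a path that ends at the root.

\begin{theorem}\label{thm:apex}
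Let $H$ be apex and $\eps>0$. There is a $\lambda$ such that, in every connected vertex-weighted $n$-vertex graph with no induced minor $H$, every rooted spanning tree has $O_{H,\eps}(n^\eps)$ root paths whose $\lambda$-neighborhoods form a balanced separator. In particular, the paths can be chosen to be shortest paths.

If $H$ is not apex, then for every $\lambda$ there are such graphs that require the $\lambda$-neighborhoods of $\Omega(\sqrt n)$ shortest paths.
\end{theorem}

Apex graphs mark the same boundary in Eppstein's diameter--treewidth theorem for minors~\cite{Eppstein}. The generality has a price. We do not obtain a constant number of paths or radius $1$, so~\cite{HHZ,AG} remain stronger on their own classes.

\subparagraph*{A first attempt}
Consider a long strip of a grid, and attach a new vertex to each of many cross-sections by subdivided edges. Many non-adjacent paths along the strip, together with the new vertices, form a large induced minor. So the strip must be thin. We would like to find such a strip in $G$ and cut it. There are two obstacles.

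\begin{enumerate}
\item The cross-sections have to be found. We use \emph{chain balls}, which are the sets reachable from a center by a few shortest paths. In Sections~\ref{sec:skeleton} and~\ref{sec:balls} we show that a few chain balls, together with a small set of paths, separate $G$. This holds even after many paths have been declared impassable. Such paths can be used to shrink chain balls, which yields many separators whose chain balls do not touch.

\item A strip that is hard to cut has to contain many \emph{non-adjacent} paths, and Menger's theorem does not provide them. In Section~\ref{sec:construct} we pass to parts of the strip with few vertices. There we apply the separator theorem inductively to keep the paths apart.
\end{enumerate}

\section{Preliminaries}

Graphs are finite and edges have unit length. A \emph{connected set} is a nonempty vertex set that induces a connected subgraph. We identify paths with their vertex sets.

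\subparagraph*{Touching graphs.}
Two sets \emph{touch} if they intersect or an edge joins them. Otherwise they are \emph{anticomplete}. The \emph{touching graph} of an indexed family of connected sets has an edge for each touching pair. We say that $G$ \emph{realizes} each such graph. A graph realizes its induced minors, and realization is transitive.

We may assume that $H$ has an edge and no isolated vertex, since adding pendant vertices enlarges the class and keeps an apex graph apex. Let $F$ be $H$ with every edge subdivided once, and let $h=|V(F)|$. If $G$ realizes $F$, then $H$ is an induced minor of $G$. Indeed, for each edge $uv$ of $H$, take a shortest path between the sets of $u$ and $v$ through the set of the subdividing vertex, and add its interior to the set of $u$.

From now on, $G$ is an $n$-vertex graph that does not realize $F$.

\subparagraph*{Parameters.}
Fix a small $\eta>0$, to be chosen at the end, and define the constants
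\[
r=\lceil 12/\eta\rceil,\qquad p=\lfloor1/\eta\rfloor+1,\qquad \lambda_j=2r+2+8(j-1),
\]
\[
\ell=2\lambda_p+2,\qquad \rho=4\ell+2,\qquad \lambda=\lambda_p+\rho .
\]
Let $\Delta=\lceil n^\eta\ln n\rceil$. We assume that $n$ is large. Constant factors may depend on $H,\eps,\eta$, but \emph{the exponent in $\poly(\Delta)$ depends only on $H$}.

\subparagraph*{Cost and links.}
The \emph{cost} of a set $Y$ is the least $|A|+k$ such that $Y\subseteq N^\lambda[A\cup P_1\cup\dots\cup P_k]$, with paths as in Theorem~\ref{thm:main}. Cost is monotone and subadditive.

For every $A$ with $|A|<h$, fix a shortest path between each pair of vertices in a common component of $G-N^\rho[A]$. A \emph{link} is a subpath of one of these paths. There are $n^{O(h)}$ links, they include all vertices and edges, and the closed neighborhood of a link costs at most $h$. An \emph{$R$-chain} is a connected union of at most $R$ links.

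Let $U\subseteq V(G)$ carry weights $w$ of total $1$. We say that $Y$ \emph{balances} $(U,w)$ if each component of $G[U\setminus Y]$ has weight at most $1/2$. Cost is always measured in $G$.

\subparagraph*{Slits and chain balls.}
A \emph{slit system} $X$ is a family of induced paths, called \emph{slits}, at pairwise distance at least $3$. Single vertices are allowed as slits. We write $|X|$ for the number of slits, and we also use $X$ for their union. A set is \emph{$X$-free} if it is disjoint from $N^2[X]$. The \emph{chain ball} $B_X(z,R)$ is the union of all $X$-free $R$-chains that contain $z$. Adding slits can only shrink it.

\subparagraph*{Clusters.}
We use the exponential shifts of Miller, Peng and Xu~\cite{MPX}, as analyzed in~\cite{MPVX}.

\begin{lemma}\label{lem:clusters}
Every $n$-vertex graph has a partition into clusters with the following properties. Each cluster has a center that is joined to each of its vertices by a path of length at most $r$ inside the cluster. Each ball of radius $3$ meets $O(\Delta)$ clusters.
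\end{lemma}
\begin{proof}
Draw independent exponential variables $\xi_v$ of rate $(\eta\ln n)/6$, and assign $x$ to the vertex $v$ that maximizes $\xi_v-\dist(v,x)$. Shortest paths to a center stay in its cluster, and all $\xi_v$ are at most $r$ with probability at least $1-1/n$. If the cluster of $v$ meets $N^3[x]$, then $\xi_v-\dist(v,x)$ is within $6$ of the maximum. By memorylessness, more than $k$ vertices have this property with probability at most $(1-n^{-\eta})^k$. Take $k=2\Delta$ and apply a union bound.
\end{proof}

\subparagraph*{Induced grids.}
We need three known results.
\begin{itemize}
\item Treewidth polynomial in $k$ forces a $k\times k$ grid minor~\cite{CC}. Hence a graph of treewidth $t$ has a subgraph of maximum degree at most $3$ and treewidth $t^{\Omega(1)}$.
\item In graphs of maximum degree at most $3$, treewidth polynomial in $k$ forces a $k\times k$ grid as an induced minor~\cite{Korhonen}.
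\item The graphs with no $2$-fat $H$ minor have Assouad--Nagata dimension bounded in terms of $H$~\cite[Theorem~1]{Hadwiger}; see also~\cite{HIMW}. A $2$-fat model of $H$ is a realization of $F$. So every graph that does not realize $F$ has a coloring with $O_H(1)$ colors in which any two vertices joined by a monochromatic sequence of steps of length at most $3$ are at distance $O_H(1)$.
\end{itemize}
The next lemma combines them by Korhonen's sparsification argument~\cite{Korhonen}.

\begin{lemma}\label{lem:grid}
There is a $c=c(H)$ such that the following holds for $k,d\ge2$. If a graph $\Theta$ does not realize $F$, has maximum degree at most $d$, and has treewidth at least $(kd)^c$, then it has the $k\times k$ grid as an induced minor.
\end{lemma}
\begin{proof}
Color $\Theta$ as above and process the colors in turn, maintaining an induced subgraph. Let $V_i$ be the remaining vertices of color $i$. In the current graph, each component of $N[V_i]$ has $d^{O_H(1)}$ vertices. Contract these components, which loses a factor $d^{O_H(1)}$ in treewidth. Then take a subcubic subgraph with polynomially related treewidth, and delete the vertices outside it.

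In each component that is used, retain a minimal connected set containing the ends of the at most three edges used. This set induces maximum degree at most $3$, because shortest paths from a vertex to the three ends use at most three of its neighbors. The retained graph has the subcubic subgraph as a minor, and its vertices of color $i$ have degree at most $3$.

After $O_H(1)$ steps we have a subcubic induced subgraph, to which the second result above applies.
\end{proof}

\section{Joining slits into skeletons}\label{sec:skeleton}

In this section we connect a slit system without creating vertices with many neighbors outside the slits. We then show that such a graph contains many anticomplete connections among any large set of terminals.

\subsection{Constructing a skeleton}

\begin{lemma}\label{lem:skeleton}
For every slit system $X$ there are a set $J\supseteq X$ and a set $A$ of at most $|X|n^{-\eta}$ vertices, at pairwise distance at least $7$, such that:
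\begin{enumerate}
\item $J\setminus X$ is a union of at most $|X|$ paths, each a shortest path in $G-N^7[A']$ for some $A'\subseteq A$.
\item No path whose interior avoids $N^7[A]$ joins two components of $G[J]$.
\item Every vertex that is in $J$ or outside $N^7[A]$ has $O(\Delta)$ neighbors in $J\setminus X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\lceil2n^\eta\rceil$, and start with $J=X$ and $A=\emptyset$. While (2) fails, take a shortest violating path $q_0\dots q_m$, add its interior to $J$, and put a mark on each of $q_0$ and $q_m$. After each such step, as long as some vertex $a$ has $\dist(a,A)\ge7$ and at least $D$ marks in $N^3[a]$, add $a$ to $A$.

Each step merges components, so there are at most $2|X|$ marks. The balls $N^3[a]$ for $a\in A$ are disjoint, so $|A|\le2|X|/D$. Properties (1) and (2) are immediate.

Let $v$ be as in (3), and consider a step in which $v$ is adjacent to an interior vertex $q_s$. Just before this step, $v$ is in the current $J$ or outside the current $N^7[A]$. If $v\notin N[J]$, then $v$ has at most three neighbors in the interior, by minimality of the path. This case occurs at most once.

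Otherwise, a path of length at most $2$ through $v$ joins $q_s$ to $J$, and its interior avoids $N^7[A]$. Its end lies in a different component from one of $q_0,q_m$. Minimality gives $s\le2$ or $s\ge m-2$. So $v$ gains at most four neighbors, and $N^3[v]$ gains a mark. Since $q_s\notin N^7[A]$, we have $\dist(v,A)\ge7$, and hence $N^3[v]$ had fewer than $D$ marks. This case therefore occurs at most $D$ times.
\end{proof}

\subsection{Anticomplete connections in a skeleton}

Ramsey-type lemmas on connecting many terminals are known; see, for example,~\cite{DaviesVM}. We need polynomial bounds.

\begin{lemma}\label{lem:comb}
There is an absolute constant $c$ such that the following holds. Let $K$ be a connected graph on at most $n$ vertices with a slit system, in which every vertex has at most $d\ge2$ neighbors outside the slits. Let $T$ be a set of at least $(md\log n)^c$ terminals outside the slits. Then $K$ has $m$ pairwise anticomplete connected sets, each containing at least two terminals.
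\end{lemma}
\begin{proof}
Contract each slit. Every other vertex is adjacent to at most one slit, so it now has degree at most $d+1$. Let $K'$ be a minimal connected induced subgraph of the contracted graph that contains $T$. Put $d'=Cmd^3\log n$ for a large constant $C$.

\emph{Case 1: $K'$ has maximum degree at most $d'$.}
Start from one terminal, and repeatedly add a shortest path from another terminal to the current set. By minimality, this produces all of $K'$. Only the last new vertex of each path has neighbors in the current set. So $K'$ is a tree plus at most $|T|d'$ edges.

Root the tree, and repeatedly cut off a lowest subtree with at least two terminals. This gives $\Omega(|T|/d')$ disjoint subtrees, whose touching graph has average degree $O(d'^2)$. By Tur\'an's theorem, $\Omega(|T|/d'^3)\ge m$ of them are pairwise anticomplete. Undo the contractions.

\emph{Case 2: some slit $P$ has degree greater than $d'$ in $K'$.}
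Choose $d'/(d+1)$ pairwise non-adjacent neighbors $u$ of $P$. If $u$ is a terminal, let $O_u=\{u\}$. Otherwise, by minimality, a component of $K'-u$ contains a terminal but not $P$; let $O_u$ be this component together with $u$. Undo the contractions. We obtain a family $\mathcal O_0$ of pairwise anticomplete connected sets, each containing a terminal and adjacent to $P$. Each vertex of $P$ is adjacent to at most $d$ of them.

A \emph{span} of a subfamily $\mathcal O_i$ is a subpath of $P$ adjacent to at least two of its members. A minimal span is adjacent to at most $d$ members, since it is a single vertex or is adjacent to exactly two. In round $i$, repeatedly choose a minimal span $Q$ adjacent to no marked member, and mark all members adjacent to $N_P[Q]$. Each choice marks at most $3d$ members. A later span neither contains $Q$ nor has an end in $N_P[Q]$, so it is anticomplete to $Q$. If we choose $m$ spans, we add two adjacent members to each, and we are done. Otherwise every span is adjacent to one of at most $3dm$ marked members. Discard the marked members to obtain $\mathcal O_{i+1}$.

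We claim that for $i\ge j(2d+1)$, every span of $\mathcal O_i$ has at least $2^j-1$ interior vertices. Take a minimal span, with $j\ge1$. In each of the last $2d+1$ rounds, a member adjacent to it was discarded. One of these members is adjacent to neither end, so it is adjacent to an interior vertex. That vertex divides the span into two spans of $\mathcal O_{i-2d-1}$, and the claim follows by induction.

Thus after $O(d\log n)$ rounds there is no span, and at most one member remains. Hence $|\mathcal O_0|=O(md^2\log n)$, which contradicts the choice of $d'$.
\end{proof}

\section{Separators made of few chain balls}\label{sec:balls}

The point of the next lemma is that $t$ does not depend on the number of slits.

\begin{lemma}\label{lem:balls}
There is a $t=\poly(\Delta)$ with the following property. Let $X$ be a slit system in which each slit lies in an $R$-chain. For every $(U,w)$ there are a set $Y$ of cost $O(R|X|+\log n)$ and a set $Z$ of at most $t$ vertices such that $Y\cup\bigcup_{z\in Z}B_X(z,r)$ balances $(U,w)$.
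\end{lemma}

The proof occupies this section. We define $Y$, find a large grid if no $Z$ exists, and use the grid to realize $F$.

\subsection{Legs and tails}\label{sec:legs}

Extend $w$ by zero. The graphs $G-N^\rho[A]$ with $|A|<h$ have, in total, at most $n^h$ components of weight greater than $1/2$. By random sampling, some set of $O(\log n)$ \emph{seeds} meets all of these components. Add each seed in turn to $X$ as a slit, unless it is within distance $2$ of a slit already present. Call the result $X_1$.

For $j=1,\dots,p$, apply Lemma~\ref{lem:skeleton} to $X_j$ to get $J_j$ and $A_j$, and let $X_{j+1}$ consist of the vertices of $A_j$. Since $|X_1|\le n$ and $p\eta>1$, the set $A_p$ is empty. Put
\[
\Omega=\bigcup_{j=1}^p N^{\lambda_j}[J_j],\qquad Y=N^\rho[\Omega].
\]
The cost of $Y$ is $O(R|X|+\log n)$, and $\Omega$ contains the seeds. We may assume that $G[U\setminus Y]$ has a component $C$ of weight greater than $1/2$.

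Give each $x\in C$ a sequence of $h$ \emph{legs} with \emph{landings} $y_1,\dots,y_h\in\Omega$, as follows. The set $C$ lies in a component of $G-N^\rho[\{y_1,\dots,y_{i-1}\}]$, and this component contains a seed. Follow the fixed shortest path in that graph from $x$ to the seed. Its first vertex in $\Omega$ is $y_i$, and the part before $y_i$ is the $i$th leg. Each leg is a link that avoids $\Omega$, and the landings of $x$ are pairwise more than $\rho$ apart.

A landing $y$ has a neighbor outside $\Omega$. So $\dist(y,J_j)\ge\lambda_j$ for all $j$, with equality for some $j$, which we call its \emph{type}. The \emph{tail} of $y$ is a shortest path from $y$ to this $J_j$, with the vertex in $J_j$ removed. Only the last vertex of the tail has neighbors in $J_j$. The tail avoids $N^7[A_j]$, because $\dist(y,A_j)\ge\lambda_j+8$.

The union of $C$, all legs, and all tails of type $j$ is connected and avoids $N^7[A_j]$. By Lemma~\ref{lem:skeleton}(2), \emph{all tails of type $j$ attach to the same component of $G[J_j]$}.

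\subsection{Finding a grid}\label{sec:findgrid}

A \emph{piece} is a vertex, an edge, or a link that avoids $\Omega$. Let $\Gamma$ be the graph on $V(G)$ obtained by making each piece a clique. Apply Lemma~\ref{lem:clusters} to $\Gamma$, and keep the clusters that meet $C$.

All edges of $\Gamma$ with an end in $\Omega$ are edges of $G$. So every vertex of a kept cluster is within distance $2r$ of $V(G)\setminus\Omega$ in $G$. Consequently, a kept cluster, and any piece containing two of its vertices, has distance at least $3$ from every $J_j$. In particular, a kept cluster with center $z$ lies in $B_X(z,r)$.

Form the graph on the kept clusters in which two clusters are adjacent if an edge of $G[C]$ joins them. Suppose that its treewidth is less than $t$. Then removing at most $t$ clusters splits $C$ into parts of weight at most $1/2$, and their centers form the required set $Z$.

Otherwise, take a subcubic subgraph of treewidth $t^{\Omega(1)}$ without isolated vertices. Represent each of its edges by an edge of $G[C]$. In each of its clusters, join the ends of these edges to the center by at most three paths of $\Gamma$ of length at most $r$ inside the cluster. Replace each edge of these paths by a piece containing its ends. The cluster \emph{owns} these pieces and its center, so it owns at most $3r+1$ pieces.

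Let $\Theta$ be the touching graph of all owned pieces. It contains the subcubic graph as a minor. Since pieces are cliques of $\Gamma$, Lemma~\ref{lem:clusters} gives:
\begin{equation}\label{eq:sparse}
\text{for any piece $Q$, only $O(\Delta)$ clusters meet a piece that touches $Q$.}
\end{equation}
So $\Theta$ has maximum degree $O(\Delta)$. By Lemma~\ref{lem:grid}, $G$ realizes a grid whose side is any prescribed $\poly(\Delta)$, provided that $t=\poly(\Delta)$ is large enough. Call the sets of this realization \emph{cells}. Each cell is a union of owned pieces, and each owned piece is used by at most one cell.

Take the grid to have side $(s+2)\gamma$, where $k,s,\gamma=\poly(\Delta)$ are chosen large enough in this order and $\gamma$ is even. Fix a central row of even index, called the \emph{middle row}. The \emph{candidates} are its cells in columns $\gamma,2\gamma,\dots,s\gamma$.

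For each candidate, choose a cluster that owns one of its pieces. In that cluster, choose an end $x\in C$ of a representing edge. The \emph{body} of the candidate is the union of the pieces owned by the cluster and the legs of $x$. The landings of the candidate are those of $x$.

A body is a connected union of $O(1)$ pieces, all of which meet the chosen cluster. Each cluster is chosen $O(1)$ times. Thus, by~\eqref{eq:sparse}:
\begin{equation}\label{eq:few}
\text{every piece touches $O(\Delta)$ cells and $O(\Delta)$ bodies.}
\end{equation}
Moreover, cells and bodies are anticomplete to every $J_j$.

\subsection{Realizing the excluded graph}

Choose a maximal set of candidates, together with one landing of each, such that the chosen landings are pairwise more than $\ell$ apart. In both cases below we use the fact that a digraph of maximum outdegree $d$ has an independent set containing a $1/(2d+1)$ fraction of its vertices.

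\emph{Case 1: fewer than $k$ candidates are chosen.}
Every landing of every other candidate is within distance $\ell$ of a chosen landing. So there are vertices $a_1,\dots,a_h$ and at least $(s-k)/k^h$ candidates whose $i$th landing is within distance $\ell$ of $a_i$ for every $i$. The $a_i$ are pairwise more than $\rho-2\ell=2\ell+2$ apart.

For each of these candidates, extend the $i$th leg through its landing to $a_i$ by a shortest path. Extensions to different $a_i$ are anticomplete. By~\eqref{eq:few}, for large $s$ we can select one candidate for each edge of $F$ so that no selected body touches another selected body or its extensions.

Identify $V(F)$ with $\{1,\dots,h\}$. Let $S_i$ be the union of the extended $i$th legs of the candidates assigned to edges at $i$. This set is connected through $a_i$. If $ij\in E(F)$, then $S_i$ and $S_j$ share the start of a leg. Otherwise they come from different candidates and are anticomplete. So $G$ realizes $F$, a contradiction.

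\emph{Case 2: at least $k$ candidates are chosen.}
Keep $k$ of them, each with the tail of its chosen landing. These tails are pairwise at distance at least $3$. By~\eqref{eq:few}, we can retain $\Omega(k/\Delta)$ candidates whose tails have the same type $j$, such that the body and tail of each touch neither the body nor the grid column of another.

Take the component of $G[J_j]$ to which these tails attach, and add the last vertices of the tails as terminals. By Lemma~\ref{lem:skeleton}(3), the induced graph satisfies the hypothesis of Lemma~\ref{lem:comb} with $d=O(\Delta)$. For large $k$ we obtain $|E(F)|$ pairwise anticomplete connected sets. To each set, add the tails and bodies of two of its terminals. Call the result a \emph{jump}, and call the two candidates its \emph{ends}.

The jumps are pairwise anticomplete. Each jump touches its own ends, and does not touch the column of an end of another jump. Together the jumps touch $O(k\Delta)$ cells. Assign one jump to each edge $ii'$ of $F$, and label its ends $i$ and $i'$.

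As $\gamma$ is large, we can choose the following grid lines of even index, none of which is touched by a jump: $h$ rows above the middle row, $h$ rows below it, and $h$ columns between each two consecutive ends. Number the chosen rows $1,\dots,2h$ from the top.

Route $h$ paths from left to right along the chosen lines, so that at the column of an end labeled $i$, path $m$ uses row $h-i+m$. Between consecutive ends, all paths shift by the same number of rows. This is done with one column per path, starting with the bottom path for a downward shift and with the top path for an upward shift. The paths are disjoint and use only even lines, so they are pairwise anticomplete.

At an end labeled $i$, path $i$ is on the nearest chosen row above the middle row. Add to this path the vertical run of cells down to the end. Finally, add each jump to the set that contains one of its two ends. The resulting $h$ connected sets realize $F$. This contradiction proves Lemma~\ref{lem:balls}. \qed

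\section{Constructing the shortest path separator}\label{sec:construct}

\subsection{Many separators with anticomplete chain balls}

We first show that a few slits shrink all chain balls. The sampling step resembles the construction of induced minors from flows in~\cite{KL}.

\begin{lemma}\label{lem:shrink}
Let $X$ be a slit system, let $S\neq\emptyset$ be a vertex set, and let $R\le n$. We can add $O(R\log^2n)$ slits to $X$, each contained in an $R$-chain, so that every $B_X(z,R)$ contains at most $(1-\frac1{2h})|S|$ vertices of $S$.
\end{lemma}
\begin{proof}
Call $z$ \emph{heavy} if it violates the conclusion. Let $\Pi$ be the set of pairs $(z,x)$ with $z$ heavy and $x\in S\cap B_X(z,R)$, and suppose that $\Pi\ne\emptyset$. Let $\nu(z,x)$ count the $X$-free $R$-chains that contain $z$ and $x$. In each such chain, fix an induced $z$--$x$ path, its \emph{route}. A \emph{random route} is obtained by choosing a pair in $\Pi$ and then one of its chains, both uniformly. Let $\pi$ be the probability that two independent random routes touch.

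We claim that $\pi\ge1/(4h^4)$. Choose heavy vertices $z_1,\dots,z_h$ independently and uniformly. Their chain balls have at least $|S|/2$ vertices of $S$ in common. For each edge $e$ of $F$, independently choose a uniform such vertex $x_e$. For each end $i$ of $e$, take the route of a uniform chain for $(z_i,x_e)$. Let $S_i$ be the union of the routes taken for $i$.

Each $S_i$ is connected, and $S_i$ meets $S_j$ whenever $ij\in E(F)$. Since $G$ does not realize $F$, some two routes with different indices $i$ and different edges $e$ must touch. The joint distribution of any such pair is pointwise at most $4$ times that of two independent random routes. There are at most $h^4$ pairs, and the claim follows.

So some route touches a random route with probability $\Omega(1)$. Add it as a slit. Every chain whose route it touches ceases to be $X$-free. Consider the potential
\[
\Phi=\sum_{(z,x)\in\Pi}\bigl(1+\ln\nu(z,x)\bigr)=O(|\Pi|R\log n).
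\]
If a pair loses a fraction $f$ of its chains, its term drops by at least $f$. Hence $\Phi$ drops by $\Omega(|\Pi|)=\Omega(\Phi/(R\log n))$. After $O(R\log^2n)$ steps, $\Pi$ is empty.
\end{proof}

\begin{lemma}\label{lem:many}
For every $(U,w)$ and every integer $L\ge1$, there are pairwise anticomplete sets $S_1,\dots,S_L$ and sets $Y_1,\dots,Y_L$ such that each $Y_j\cup S_j$ balances $(U,w)$. Each $Y_j$ costs at most $L\poly(\Delta)$, and each $S_j$ is a union of at most $t$ chain balls $B_X(z,r)$ for some slit system $X$.
\end{lemma}
\begin{proof}
Fix a budget $b=L\poly(\Delta)$, specified below. An \emph{$X$-cut} is a set $Z$ of at most $t$ vertices outside $N^2[X]$ such that its \emph{region} $\bigcup_{z\in Z}B_X(z,r)$, together with some set of cost at most $b$, balances $(U,w)$. If $X\subseteq X'$, then every $X'$-cut is an $X$-cut. If the empty set is a cut, we take all $S_j$ empty. So assume that it is not.

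Let $I=t\lceil2h\ln n+1\rceil$ and $R_i=r+4r(I-i)$. Start with $X_0=\emptyset$. In round $i=0,\dots,I-1$, take a maximal family of $X_i$-cuts with pairwise anticomplete regions. If it has at least $L$ members, we are done. Otherwise, for each of the fewer than $Lt$ vertices $c$ of these cuts, apply Lemma~\ref{lem:shrink} with radius $R_{i+1}$ to the set
\[
S(c)=B_{X_i}(c,R_{i+1}+2r).
\]
Let $X_{i+1}$ be the resulting slit system.

Suppose that all rounds are completed. Then $X_I$ has $O(ILtR_0\log^2n)=L\poly(\Delta)$ slits, each in an $R_0$-chain. This bound does not depend on $b$. So we can fix $b$ such that Lemma~\ref{lem:balls} provides an $X_I$-cut $Z$.

For each $i$, the set $Z$ is an $X_i$-cut. By maximality, $B_{X_i}(z,r)$ touches $B_{X_i}(c,r)$ for some $z\in Z$ and some $c$ from round $i$. Therefore
\[
B_{X_{i+1}}(z,R_{i+1})\subseteq S(c)\subseteq B_{X_i}(z,R_i),
\]
and the first set has at most $1-\frac1{2h}$ times as many vertices as the last. The sets $B_{X_i}(z,R_i)$ never grow, and some $z\in Z$ is shrunk in this way more than $2h\ln n$ times. So $B_{X_I}(z,r)$ is empty, although it contains $z$. This is a contradiction.
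\end{proof}

\subsection{Cutting a window}

\begin{lemma}\label{lem:window}
Let $Z_1,\dots,Z_N$ be pairwise anticomplete sets, called \emph{sites}, each with a root. Suppose that each vertex of a site is joined to the root by a $\kappa$-chain inside the site. Let $W_1,\dots,W_q$ be pairwise anticomplete sets, called \emph{windows}, and suppose that $N\le aq$ for an integer $a\ge1$. Assume that every window can be balanced at cost $g$ under any weights.

Then there are an index $j$ and a set $Y$ of cost $O((a^2g+aq\kappa)\log n)$ such that every component of $G[W_j\setminus Y]$ meets fewer than $h$ sites.
\end{lemma}
\begin{proof}
Fix a chain to the root for each vertex of a site. Maintain a set $Y_j$ for each window, initially empty. An $h$-tuple of vertices from distinct sites is \emph{alive} in $W_j$ if it lies in one component of $G[W_j\setminus Y_j]$. We stop when some window has no live tuple.

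Put $s=2^{h+2}a$. Weight $W_j$ by the distribution of the first vertex of a uniform live tuple. By repeatedly halving heavy components, we find a set $Y_j'$ of cost $O(s^2g)$ such that each component of $G[W_j\setminus Y_j']$ has weight at most $1/(4s)$. Call $W_j$ \emph{stuck} if adding $Y_j'$ and any set of cost at most $qsh^2\kappa$ to $Y_j$ kills less than a quarter of its live tuples.

We claim that fewer than $q/2$ windows are stuck. Given the claim, in each round we kill at least a quarter of the live tuples in every other window. The sum over all windows of the logarithm of the number of live tuples starts at most at $qh\ln n$, and drops by $\Omega(q)$ per round. So we stop after $O(\log n)$ rounds, at the stated cost.

Suppose that the claim fails. Sample $s$ live tuples from each stuck window, uniformly and independently. A sample $\tau$ from $W_j$ is \emph{good} if the following hold.
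\begin{enumerate}
\item After we delete from $G[W_j]$ the sets $Y_j$ and $Y_j'$, and the closed neighborhoods of the chains of all other samples, $\tau$ lies in one component. Call this component $C_\tau$.
\item No other sample from $W_j$ has its first vertex in the same component of $G[W_j\setminus Y_j']$ as the first vertex of $\tau$.
\end{enumerate}
Since $\tau$ is independent of the other samples, each condition fails with probability at most $1/4$. So some outcome has at least $qs/4\ge2^hN$ good samples. Their sets $C_\tau$ are pairwise anticomplete, and each is anticomplete to the chains of all other samples.

Build a simple graph $M$ on the sites as follows. Each good sample in turn adds a new edge between two of its $h$ sites, if it can. If some sample cannot, then $M$ contains $K_h$. Otherwise $M$ has at least $2^hN$ edges, which forces a $K_h$ minor by Mader's theorem~\cite{Mader}.

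Represent each edge of $M$ by the set $C_\tau$ of its sample. Represent each non-isolated site by the union of the chains in that site that belong to the samples of its incident edges. These sets realize the $1$-subdivision of $M$ with its isolated vertices removed. This graph has every $h$-vertex graph as an induced minor. So $G$ realizes $F$, a contradiction.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\eps<1$. Let $g(m)$ be the largest cost needed to balance a pair $(U,w)$ with $|U|\le m$. Put $\delta=\eps/3$ and $L=\lceil n^\delta\rceil$. Given $(U,w)$, apply Lemma~\ref{lem:many}, and let $U'=U\setminus\bigcup_jY_j$. The removed set costs $L^2\poly(\Delta)$. Take as sites the components of the graphs $G[S_j]$. There are at most $Lt$ sites, and they satisfy the hypothesis of Lemma~\ref{lem:window} with $\kappa=2tr$.

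\emph{A metric.}
Each $j$ partitions $U$ into the components of $G[U\setminus(Y_j\cup S_j)]$ and one class holding the remaining vertices. Let $d(u,v)$ count the partitions that separate $u$ from $v$. This is a pseudometric. A connected subset of $U'$ that meets at most $i$ sites has $d$-diameter at most $i$. In particular, edges of $G[U']$ have $d$-length at most $1$.

A vertex $u\in U'$ lies in at most one $S_j$, so $\sum_vw(v)d(u,v)\ge(L-1)/2$. Since $d\le L$, the $d$-ball of radius $L/8$ around $u$ has weight at most $2/3$.

\emph{The windows.}
We grow regions as Leighton and Rao do~\cite{LR}. Put
\[
\sigma=\frac{L}{8(\log_2(10n)+1)}.
\]
While some remaining vertex $u\in U'$ has weight at least $1/(10n)$, consider the $d$-balls around $u$ among the remaining vertices of $U'$. For some integer $0\le i\le\log_2(10n)$, the ball of radius $(i+1)\sigma$ has at most twice the weight of the ball of radius $i\sigma$. Call the smaller ball a \emph{core}, and set the larger ball aside.

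The cores are pairwise more than $\sigma$ apart. The vertices of $U'$ outside the cores have weight at most $1/2+1/10$. If there is no core, then $U'$ has weight at most $1/10$ and we skip the next step.

Let $\varphi(v)$ be the $d$-distance from $v$ to the nearest core. Consider the sets
\[
W_i=\{v\in U': i(h+2)\le\varphi(v)\le i(h+2)+h\}
\]
for the integers $i\ge0$ with $(i+1)(h+2)\le\sigma/2$. They are pairwise anticomplete, and there are $\Omega(L/\log n)$ of them. Take the half with the fewest vertices as windows. Each window has at most $|U|n^{-\delta/2}$ vertices. Apply Lemma~\ref{lem:window} with $a=O(t\log n)$ to get a window $W_i$ and a set $Y$.

\emph{The separator.}
A path in $G[U']$ from a core to a vertex with $\varphi\ge i(h+2)+h$ has a subpath in $W_i$ on which $\varphi$ varies by $h$. This subpath meets at least $h$ sites, so it meets $Y$. Hence $\varphi<\sigma/2-1$ on every component of $G[U'\setminus Y]$ that meets a core. All vertices of such a component have the same nearest core. The component therefore lies in a $d$-ball of radius $L/8$ around a vertex of $U'$, and has weight at most $2/3$. A component that meets no core has weight at most $3/5$.

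Thus all components have weight at most $2/3$. Repeating the construction once on the heaviest component balances $(U,w)$. We conclude that
\[
g(m)\le\poly(\Delta)\bigl(g(mn^{-\delta/2})+L^2\bigr).
\]
Since $g(1)\le1$, this gives $g(n)\le\Delta^{c/\delta}n^{2\delta}$ for some $c$ depending only on $H$. Choosing $\eta$ small enough in terms of $H$ and $\eps$ yields $g(n)=O(n^\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $H$ be apex, and fix a rooted spanning tree. Redefine the links to be the edges of $G$ and the subpaths of root paths. Redefine the cost of a set to be the least number of root paths whose $\lambda$-neighborhoods cover it. Outside Section~\ref{sec:balls}, we used only the properties of cost and links listed in the preliminaries, and these still hold. So it suffices to prove Lemma~\ref{lem:balls} again.

Let $J$ be a nonempty union of at most $2R|X|+1$ root paths that contains the slits. The set $J$ is connected. Put $Y=\Omega=N^{\lambda_1}[J]$, and define $C$ as before. Give each $x\in C$ one leg, namely its root path up to but excluding the first vertex in $\Omega$. Give the landing a tail to $J$.

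Section~\ref{sec:findgrid} applies unchanged. It yields either the set $Z$, or a large grid of cells anticomplete to $J$. In the second case, we may choose candidates anywhere in the grid, and~\eqref{eq:few} still holds.

Choose $v$ such that $F-v$ is planar. For some constant $k_0$, the $k_0\times k_0$ grid has a minor model of $F-v$ in which every branch set contains the top side of a bounded face. Choose a $(k_0-1)\times(k_0-1)$ array of candidates with even coordinates, whose spacing and margins are a large multiple of $\Delta$. Their bodies and tails touch $O(\Delta)$ cells. We can therefore choose untouched even rows and columns that form a subdivided $k_0\times k_0$ grid with one candidate inside each bounded face. Omitting the interiors of the unneeded subdivided edges turns the model into a realization of $F-v$.

For each neighbor $u$ of $v$, take a face whose top side lies in the set of $u$. Take the body and tail of its candidate, and the vertical run of cells from the candidate up to just below the top side. The union of all these sets with $J$ is connected, and it touches exactly the sets of the neighbors of $v$. So $G$ realizes $F$, a contradiction.

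Now suppose that $H$ is not apex. Join a new vertex to every vertex of the $k\times k$ grid by a path of length $\lambda+1$, and spread the weight uniformly over the grid. This graph is apex, so it has no induced minor $H$. It has $\Theta(\lambda k^2)$ vertices and diameter at most $2\lambda+2$. The $\lambda$-neighborhood of a shortest path contains $O(\lambda^3)$ grid vertices, while a balanced separator must contain $\Omega(k)$ of them.
\end{proof}

\subparagraph*{Remarks}
The deleted balls in Theorem~\ref{thm:main} may differ from path to path. This does not affect the usual application to distances. Apply the theorem recursively to the weights of the components. At each level, let a vertex store its distances to $A$ and, for each $P_i$, the $O(1/\theta)$ portals of Thorup~\cite{Thorup} in $G-N^{\rho_i}[A_i]$. Consider the first separator that a shortest $u$--$v$ path meets. Either the path comes within distance $2\lambda$ of $A$, or it lies in some $G-N^{\rho_i}[A_i]$ and comes within distance $\lambda$ of $P_i$ there. So for $0<\theta\le1$, labels of $O(n^\eps\theta^{-1}\log n)$ words give an estimate between $\dist(u,v)$ and $(1+\theta)\dist(u,v)+4\lambda$.

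It remains open whether a constant number of paths suffices in Theorems~\ref{thm:main} and~\ref{thm:apex}, and whether the radius can be reduced to $1$, as it can for unit disk graphs.

\begin{thebibliography}{99}
\small
\bibitem{AG} I.~Abraham and C.~Gavoille. Object location using path separators. \emph{PODC}, 2006.
\bibitem{BH} \'E.~Bonnet and R.~Hickingbotham. Induced minors and region intersection graphs. Preprint, 2025.
\bibitem{BLPP} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk and Mi.~Pilipczuk. Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318.
\bibitem{CCTZ} H.-C.~Chang, J.~Conroy, Z.~Tan and D.~W.~Zheng. $O(1)$-distortion planar emulators for string graphs. Preprint, 2025.
\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63(5), 2016.
\bibitem{DaviesVM} J.~Davies. Vertex-minor-closed classes are $\chi$-bounded. \emph{Combinatorica} 42, 2022.
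\bibitem{Davies} J.~Davies. String graphs are quasi-isometric to planar graphs. Preprint, 2025.
\bibitem{Eppstein} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.
\bibitem{FKLL} A.~Filtser, N.~Karol, H.~Le and F.~Lehner. Induced-minor-free graphs admit a star-based separator of size $\widetilde O(\sqrt n)$. arXiv:2611.11513.
\bibitem{HHZ} E.~Harb, Z.~Huang and D.~W.~Zheng. Shortest path separators in unit disk graphs. \emph{ESA}, 2024. arXiv:2407.15980.
\bibitem{HIMW} R.~Hickingbotham, F.~Illingworth, P.~Micek and B.~Walczak. Asymptotic dimension of graphs excluding an induced or fat minor. arXiv:2610.22495.
\bibitem{Korhonen} T.~Korhonen. Grid induced minor theorem in graphs of small degree. \emph{J. Combin. Theory Ser. B} 160, 2023.
\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. \emph{SODA}, 2024.
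\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46(6), 1999.
\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36(2), 1979.
\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.
\bibitem{MPVX} G.~L.~Miller, R.~Peng, A.~Vladu and S.~C.~Xu. Improved parallel algorithms for spanners and hopsets. \emph{SPAA}, 2015.
\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
\bibitem{Hadwiger} On the coarse Hadwiger conjecture and Scott's conjecture. Preprint, arXiv:2612.40211.
\bibitem{Thorup} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM} 51(6), 2004.
\bibitem{Wlo} M.~W{\l}odarczyk. Polylogarithmic shortest path decompositions for minor-free graphs in near-linear time. arXiv:2612.36862.
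\bibitem{YXD} C.~Yan, Y.~Xiang and F.~F.~Dragan. Compact and low delay routing labeling scheme for unit disk graphs. \emph{Comput. Geom.} 45(7), 2012.
\end{thebibliography}

\end{document}
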